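# Seeds and Tipping Points in Schelling Segregation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barmpalias, Elwes and Lewis-Pye located the tipping points of an open, unperturbed Schelling ring in which the two colours may differ both in initial proportion and in tolerance. A short, self-contained proof of their classification is given here. Its main step is a single change of measure, which shows that a local pattern forced to grow into a firewall is, on the exponential scale, as frequent as a node able to change colour. One argument then covers both the tolerant and the intolerant regimes. It also establishes staticity in part of the two regions which they left open.

## 1 Introduction

In Schelling's spatial model of segregation [10], agents of two colours react to the composition of their neighbourhoods. Brandt, Immorlica, Kamath and Kleinberg [4] analysed the noiseless model on a ring at tolerance $\frac12$, and Barmpalias, Elwes and Lewis-Pye [2] treated other tolerances. In [1] the latter authors studied an open version, in which agents switch colour one by one or simultaneously, and in which no symmetry between the colours is assumed. Apart from the threshold cases and two small regions, they decided when the ring stays essentially static and when one colour takes over. The symmetric case is closely related to the threshold voter systems of Durrett and Steif [5], where the critical value $0.6469\ldots$ already arises from a comparison of large deviation rates.

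Most of the work in [1] goes into producing *firewalls*, which are monochromatic runs long enough to be permanent. The proof there follows the first few potentially unhappy sites on either side of a given node, and shows that each starts a firewall with probability bounded away from zero. This takes a biased random walk for the initial growth and a smoothness condition for the later growth. A substantial counting argument is also needed, because the first site with a given property is not a typical site with that property.

We shall avoid all three steps. The competing probabilities differ exponentially, so we can afford to wait for a particularly favourable site, which we call a *seed*. A seed is defined by the inequalities which make it grow, and independent trials suffice to find one.

Several ingredients are borrowed. Firewalls come from [4]. Stable intervals, and the plan of comparing their frequency with that of unhappy nodes, are used as in [1, 2]. The nearest relatives of our seeds are the *radical regions* of Omidvar and Franceschetti [9] in two dimensions. These are wider than a neighbourhood and exponentially rarer than unhappy nodes, whereas the exact thresholds require that nothing be lost in the exponent. Poisson clocks and bounds on the speed of influence are standard for particle systems, and are applied to Schelling models in [8, 9]. The symmetry between low and high tolerances is used, for equal initial proportions, in [3, 9]. No result of these papers is assumed below.

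We now describe the model. Fix $\rho,\tau_g,\tau_r\in(0,1)$. This triple is called a *scenario*. Let $w$ be a positive integer, put $N:=2w+1$, and take the integers modulo $n\ge N$ as nodes. Initial colours are independent, green having probability $\rho_g:=\rho$ and red $\rho_r:=1-\rho$. The neighbourhood of $x$ is $\mathcal N(x):=[x-w,x+w]$. A node of colour $c\in\{g,r\}$ is *happy* if at least $\tau_cN$ nodes of its neighbourhood have colour $c$. It is *hopeful* if it is unhappy but would be happy with the other colour. There are three dynamics, according to what changes colour at each step:

- *selective*: one uniformly chosen hopeful node;
- *incremental*: one uniformly chosen unhappy node;
- *synchronous*: all unhappy nodes at once.

The ring *finishes* when no change is possible. A node is *ultimately green* if it is green from some time onwards. In a ring which finishes, this just means that its final colour is green.

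An event holds *with high probability* if, for each $\varepsilon>0$, its probability exceeds $1-\varepsilon$ once $w$ is large and $n$ is large in terms of $w$. The possible conclusions are as follows.

- The scenario is *static almost everywhere* if, with high probability, a uniformly chosen node never changes colour.
- Green *takes over almost everywhere* if, with high probability, a uniformly chosen node is ultimately green.
- Green *takes over totally* if, with high probability, the ring finishes entirely green.

By rotational symmetry, the uniformly chosen node may be replaced by node $0$.

The thresholds of [1] are defined through the function
$$f(x):=\frac{(\frac12-x)^{1-2x}}{(1-x)^{2(1-x)}},$$
which increases strictly from $\frac12$ to $2$ on $(0,\frac12)$. If $\rho_c<\frac34$, let $\kappa_c$ be the solution of $2(1-\rho_c)f(x)=1$. Otherwise let $\kappa_c:=\frac12$. Put $\mu_g:=1-\kappa_r$ and $\mu_r:=1-\kappa_g$. A scenario with $\tau_g+\tau_r\ne1$ is *green dominating* if
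$$\rho\left(\tau_g^{\tau_g}(1-\tau_g)^{1-\tau_g}\right)^{\frac1{1-\tau_g-\tau_r}}>(1-\rho)\left(\tau_r^{\tau_r}(1-\tau_r)^{1-\tau_r}\right)^{\frac1{1-\tau_g-\tau_r}},\tag{1}$$
and *red dominating* if the opposite strict inequality holds.

We group the seven main theorems of [1] into three. Here and throughout, every statement remains true with the colours exchanged.

**Theorem 1.1.** *The following hold for each of the three dynamics.*

1. *If $\tau_g<\kappa_g$ and $\tau_r<\kappa_r$, the scenario is static almost everywhere.*
2. *In a green dominating scenario with $\tau_g<\frac12$ and $\kappa_r<\tau_r<\frac12$, green takes over almost everywhere.*
3. *A red dominating scenario with $\frac13\rho\le\tau_g<\kappa_g$ and $\kappa_r<\tau_r<\frac12$ is static almost everywhere.*

**Theorem 1.2.** *If $\tau_g<\frac12<\tau_r$, then green takes over totally, for each of the three dynamics.*

**Theorem 1.3.** *The following hold for the selective dynamic.*

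1. *If $\mu_g<\tau_g$ and $\mu_r<\tau_r$, the scenario is static almost everywhere.*
2. *In a green dominating scenario with $\frac12<\tau_g<\mu_g$ and $\frac12<\tau_r$, green takes over almost everywhere.*
3. *A red dominating scenario with $\frac12<\tau_g<\mu_g$ and $\mu_r<\tau_r\le1-\frac13\rho$ is static almost everywhere.*

The two third parts are stronger than their counterparts in [1], which assume $\tau_g>\frac12\rho$ and $\tau_r<1-\frac12\rho$ respectively. The following is what remains of the two questions posed there.

**Open Question 1.4.** What happens in Theorem 1.1(3) if instead $\tau_g<\frac13\rho$, and in Theorem 1.3(3) if instead $\tau_r>1-\frac13\rho$?

### Reading the thresholds as exponents

Initially, nodes of colour $c$ which are able to change have frequency about $e^{-u_cw}$. Intervals whose nodes of colour $c$ keep one another from changing have frequency about $e^{-s_cw}$. In Section 2 we translate the thresholds and domination into inequalities between these four exponents.

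Section 3 shows that, up to time $w^2$, places where green can lose ground remain as rare as they were initially, on the exponential scale. Section 4 shows that seeds of green firewalls have frequency at least about $e^{-u_rw}$, and that they grow by time $w^2$ if undisturbed. So when $u_r<u_g$, a typical node is enclosed between green firewalls before red can interfere. If also $u_r<s_r$, nothing keeps these firewalls apart. We assemble the argument in Section 5, and prove Theorem 1.2 in Section 6.

### Checking that the process stops

**Lemma 1.5.** *The selective process always finishes.*

*Proof.* We use the usual energy function of a threshold network [7]. Put $m:=\lceil\tau_gN\rceil$. Let $\Phi$ be the number of unordered pairs of distinct green nodes at distance at most $w$, minus $m-\frac32$ times the number of green nodes. Suppose that a node changes colour while $j$ other nodes of its neighbourhood are green. If it turns green then it becomes happy, so $j\ge m-1$. If it turns red then it was unhappy, so $j\le m-2$. Either way the bounded quantity $\Phi$ rises by at least $\frac12$. ∎

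When $\tau_g,\tau_r<\frac12$, every unhappy node is hopeful, so the incremental process is the selective one and finishes too. Finishing of the synchronous process in this range is not established in [1], and we make no claim about it. This is why we speak of ultimate colours.

## 2 Calls and Exponents: one rule for two regimes

Until Section 6 we assume that $w$ is large and that we are in one of two regimes. In each we define numbers $\sigma_c\in(0,\frac12)$ and integers $K_c$.

- Both tolerances are below $\frac12$, and the dynamic is arbitrary. Put $\sigma_c:=\tau_c$ and $K_c:=\lceil\sigma_cN\rceil$.
- Both tolerances are above $\frac12$, and the dynamic is selective. Put $\sigma_g:=1-\tau_r$, $\sigma_r:=1-\tau_g$ and $K_c:=\lfloor\sigma_cN\rfloor+2$.

In both regimes $K_c=2\sigma_cw+O(1)$, and so $K_c\le w$.

Say that a node $x$, of either colour, is *$c$-poor* if $\mathcal N(x)$ contains fewer than $K_c$ nodes of colour $c$. Then **a node of colour $c$ is eligible to change exactly when it is $c$-poor**. In the first regime this is the definition of unhappiness. In the second, a green node whose neighbourhood contains $j$ green nodes would be happy as a red node exactly when $N-j+1\ge\tau_rN$. This is equivalent to $j<K_g$, which already makes the node unhappy. Red nodes are treated in the same way.

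We run the process in continuous time. Each node is *called* at certain times, and changes colour if it was eligible immediately before the call. For the synchronous dynamic, all nodes are called at times $1,2,3,\dots$. Otherwise the calls come from rate one Poisson processes, one per node, independent of each other and of the initial colours. The next node to change is then uniform among those eligible, so the sequence of configurations has the correct law.

Put $T:=w^2$. A sequence of $k$ nodes, with repetitions allowed, is *prompt* if its members are called in order at strictly increasing times in $(0,T]$. The least time needed for $k$ such calls is $k$ in the synchronous case, and otherwise is a sum of $k$ independent exponential variables of mean one. That sum has mean $k$ and density at most $t^{k-1}/(k-1)!$. Hence, for a fixed sequence and in either case,
$$1-\frac kT\le\mathbf P(\text{the sequence is prompt})\le\frac{T^k}{k!}.\tag{2}$$

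An interval of $w+1$ nodes is *stably $c$* if at least $K_c$ of them have colour $c$. Write
$$D(x\|p):=x\ln\frac xp+(1-x)\ln\frac{1-x}{1-p},$$
and define
$$u_c:=2D\big(\min(\sigma_c,\rho_c)\,\|\,\rho_c\big),\qquad s_c:=D\big(\max(2\sigma_c,\rho_c)\,\|\,\rho_c\big).$$
A binomial tail with $m$ trials lies between its largest term and $m+1$ times that term. So Stirling's formula gives, in the initial configuration,
$$\mathbf P(x\text{ is }c\text{-poor})=e^{-u_cw+o(w)},\qquad\mathbf P([x,x+w]\text{ is stably }c)=e^{-s_cw+o(w)}.\tag{3}$$
All our error terms are uniform in $n$. The next lemma is a calculation, which we defer to Appendix A.

**Lemma 2.1.**

1. *If $\sigma_c<\kappa_c$ then $s_c<u_c$. If $\sigma_c>\kappa_c$ then $u_c<s_c$.*
2. *In a green dominating scenario, $u_r<u_g$.*

We shall exploit a gap between exponents as follows.

**Lemma 2.2.** *Let $0\le\alpha<\beta$. Suppose that events $A_v$ and $B_v$ satisfy*
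$$\mathbf P(A_v)\ge e^{-\alpha w+o(w)},\qquad\mathbf P(B_v)\le e^{-\beta w+o(w)}$$
*uniformly in the node $v$, and that $A_v$ depends only on the initial colours and the calls in $[v-2w,v+2w]$. Then with high probability there are $a<0<b$, with $b-a<n/2$, such that $A_a$ and $A_b$ hold and $B_v$ fails for all $v\in[a-2w,b+2w]$.*

*Proof.* Put $L:=\lceil e^{(\alpha+\beta)w/2}\rceil$ and take $n>4L$. The probability that $B_v$ holds for some $v\in[-L,L]$ is at most $(2L+1)e^{-\beta w+o(w)}$, which tends to $0$. Each of $[-L,-1]$ and $[1,L]$ contains $M:=\lfloor L/(4w+1)\rfloor$ disjoint blocks $[v-2w,v+2w]$. The corresponding events $A_v$ are independent, so they all fail with probability at most $\exp(-Me^{-\alpha w+o(w)})$, which also tends to $0$. ∎

No independence between the $A_v$ and the $B_v$ is needed.

## 3 Threat and Shelter

Say that a node is *threatened* if it is green-poor at some time in $[0,T]$. A node which is not threatened cannot turn red by time $T$.

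**Lemma 3.1.** *A given node is threatened with probability at most $e^{-u_gw+o(w)}$.*

*Proof.* Put $k:=w^4$. Suppose that $x_0$ is threatened, but that no node within distance $kw$ of it is initially green-poor. Then some $x_1\in\mathcal N(x_0)$ turned red at a time $t_1\le T$. Since $x_1$ was green-poor just before $t_1$, but not initially, some $x_2\in\mathcal N(x_1)$ turned red at a time $t_2<t_1$. Continuing, we obtain a prompt sequence $x_k,\dots,x_1$ with $x_{i+1}\in\mathcal N(x_i)$ for $0\le i<k$. There are $N^k$ candidates for this sequence. By (2) and (3),
$$\mathbf P(x_0\text{ is threatened})\le(2kw+1)e^{-u_gw+o(w)}+\frac{(NT)^k}{k!}.$$
The last term is at most $(eNT/k)^k\le(3e/w)^{w^4}$, which is negligible. ∎

After time $T$ we rely on stable intervals, in the manner of [1, 2].

**Lemma 3.2.** *Let $I$ be an interval containing no threatened node. Suppose that its first $w+1$ nodes and its last $w+1$ nodes form stably green intervals at time $T$. Then no node of $I$ ever turns red.*

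*Proof.* None does so by time $T$. Let $S$ be the set of nodes of $I$ which are green at time $T$. We claim that $|\mathcal N(x)\cap S|\ge K_g$ for every $x\in I$. If $x$ lies in one of the two end intervals, this holds because $\mathcal N(x)$ contains that interval. Otherwise $\mathcal N(x)\subseteq I$, and it holds because $x$ is not green-poor at time $T$. Thus no node of $I$ is green-poor while $S$ remains green, and there can be no first time at which a node of $I$ turns red. ∎

## 4 Seeds and Firewalls

A *green firewall* is a run of at least $w+1$ green nodes. Any $w+1$ consecutive nodes within it form a stably green interval. We shall grow a firewall outwards from its centre. When a node's turn comes, everything nearer the centre is already green, so only the rest of its neighbourhood matters. Accordingly, put $h:=\lceil w/2\rceil$ and
$$F_i:=[i-w,i+w]\setminus(-|i|,|i|)\qquad\text{for }|i|\le h.$$
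Let $R_0(A)$ denote the number of initially red nodes in a set $A$.

**Definition 4.1.** A node $v$ is a *seed* if

- (S1) $R_0(v+F_i)<K_r$ whenever $|i|\le h$;
- (S2) the sequence $v,\,v+1,\,v-1,\,\dots,\,v+h,\,v-h$ is prompt.

This event depends only on the initial colours and the calls in $[v-2w,v+2w]$.

**Lemma 4.2.** *If $v$ is a seed and no node of $[v-2w,v+2w]$ is threatened, then $[v-h,v+h]$ is a green firewall at time $T$.*

*Proof.* No node of $[v-2w,v+2w]$ turns red by time $T$. Follow the calls provided by (S2). By induction, just before the call to $v+i$, all nodes strictly nearer to $v$ are green. The red nodes of $\mathcal N(v+i)$ therefore lie in $v+F_i$, and were red initially. By (S1), $v+i$ is red-poor. So it is green after the call, and stays green up to time $T$. Finally, $2h+1\ge w+1$. ∎

The following is our main estimate. The change of measure is the one familiar from the lower bound in Cramér's theorem.

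**Proposition 4.3.** *If $\rho_r\le3\sigma_r$, then a given node is a seed with probability at least $e^{-u_rw+o(w)}$.*

*Proof.* Take $v=0$. Condition (S2) is independent of (S1), and by (2) its probability tends to $1$. It therefore suffices to estimate the probability of the event $E$ that (S1) holds.

Fix $0<\theta<\min(\sigma_r,\rho_r)$. Let $\mathbf Q$ be the law under which initial colours are independent, with red having probability $\theta$ inside $\mathcal N(0)$ and $\rho_r$ elsewhere. For $1\le i\le h$ we have
$$F_i=[i-w,-i]\cup[i,w]\cup[w+1,w+i],$$
and these pieces have $w+1-2i\ge0$, $w+1-i$ and $i$ nodes respectively. Also $F_{-i}=-F_i$ and $F_0=\mathcal N(0)$. So every $F_i$ has $|i|$ nodes outside $\mathcal N(0)$, and at most $m_i:=2w+2-3|i|$ inside. Since $\rho_r\le3\sigma_r$ and $m_i\ge w/2$,
$$\mathbf E_{\mathbf Q}R_0(F_i)\le\theta m_i+3\sigma_r|i|=\sigma_r(2w+2)-(\sigma_r-\theta)m_i\le K_r-\tfrac13(\sigma_r-\theta)w\tag{4}$$
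for large $w$.

By Hoeffding's inequality [6], a sum of at most $N$ independent $\{0,1\}$-valued variables exceeds its mean by at least $d>0$ with probability at most $e^{-2d^2/N}$. So under $\mathbf Q$ each of the $2h+1$ inequalities in (S1) fails with exponentially small probability, and $\mathbf Q(E)\to1$. Let $E'$ be the event that $E$ holds and $R_0(\mathcal N(0))\ge\theta N$. By the central limit theorem, $\mathbf Q(E')\to\frac12$.

Consider a colouring with $j\ge\theta N$ red nodes in $\mathcal N(0)$. The ratio of its probabilities under $\mathbf P$ and $\mathbf Q$ is
$$\Big(\frac{\rho_r}\theta\Big)^j\Big(\frac{1-\rho_r}{1-\theta}\Big)^{N-j}\ge e^{-ND(\theta\|\rho_r)},$$
because the left side increases with $j$ and equals the right side at $j=\theta N$. Hence $\mathbf P(E)\ge\mathbf Q(E')e^{-ND(\theta\|\rho_r)}$, and
$$\liminf_{w\to\infty}\frac1w\ln\mathbf P(E)\ge-2D(\theta\|\rho_r).$$
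The event $E$ does not depend on $\theta$, so we may let $\theta$ increase to $\min(\sigma_r,\rho_r)$. The right side then tends to $-u_r$. ∎

## 5 Staticity and Takeover: both tolerances on one side of $\frac12$

**Proposition 5.1.**

- *(a) If $s_g<u_g$, then with high probability node $0$ never turns red.*
- *(b) The same conclusion holds if $u_r<u_g$ and $\rho_r\le3\sigma_r$.*
- *(c) If $u_r<\min(u_g,s_r)$, then with high probability node $0$ is ultimately green.*

*Proof.* Each part is an application of Lemma 2.2.

(a) Let $A_v$ say that $[v,v+w]$ is initially stably green, and let $B_v$ say that $v$ is threatened. By (3) and Lemma 3.1 we may take $\alpha=s_g$ and $\beta=u_g$. The resulting intervals $[a,a+w]$ and $[b,b+w]$ contain no threatened node, so they are still stably green at time $T$. Now apply Lemma 3.2 to $[a,b+w]$, which contains $0$.

(b) Keep $B_v$, and let $A_v$ say that $v$ is a seed. By Proposition 4.3 we may take $\alpha=u_r$. By Lemma 4.2, the interval $I:=[a-h,b+h]$ begins and ends with green firewalls at time $T$. By Lemma 3.2, no node of $I$ ever turns red.

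(c) Here $s_r>0$, which forces $\rho_r<2\sigma_r$. So we may repeat (b), now letting $B_v$ say that $v$ is threatened or that $[v,v+w]$ is initially stably red, with $\beta=\min(u_g,s_r)$. No node of the resulting interval $I$ ever turns red, so the colours in $I$ are eventually constant.

Suppose that some node of $I$ is ultimately red, and let $x$ be the leftmost one. It lies between the two firewalls, so $\mathcal N(x)\subseteq I$. Once the colours in $I$ are constant, the red nodes of $\mathcal N(x)$ all lie in $[x,x+w]$ and were red initially. Since $B_x$ fails, there are fewer than $K_r$ of them. Almost surely $x$ is called again, and then it turns green, a contradiction. ∎

### *Proof of Theorems 1.1 and 1.3*

When written in terms of $\sigma_g$ and $\sigma_r$, the two theorems have the same hypotheses, part by part. We translate these by Lemma 2.1.

In part 1 we have $\sigma_c<\kappa_c$, and so $s_c<u_c$, for both colours. Proposition 5.1(a), applied to each colour, shows that with high probability node $0$ never changes.

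In part 2, $\sigma_r>\kappa_r$ gives $u_r<s_r$, and green domination gives $u_r<u_g$. Proposition 5.1(c) applies.

In part 3, $\sigma_g<\kappa_g$ gives $s_g<u_g$, so with high probability node $0$ never turns red, by Proposition 5.1(a). Red domination gives $u_g<u_r$, and $\rho_g\le3\sigma_g$ by hypothesis. By Proposition 5.1(b) with the colours exchanged, with high probability node $0$ never turns green either. ∎

### *Discussion of Question 1.4*

For some values of $\rho$ the regions left open in [1] are now completely settled. One such value is $\rho=0.3$, which is used to illustrate them there. Indeed $f(0.47)\approx1.588<\frac53$, so $\kappa_r>0.47$. If $\sigma_r>\kappa_r$ and $\sigma_g<\frac13\rho=0.1$, then
$$u_r<2D(0.47\|0.7)<0.23<2D(0.1\|0.3)<u_g,$$
which is incompatible with red domination. Thus both regions are static almost everywhere.

On the other hand, the scenario $(0.26,\,0.07,\,0.498)$, obtained by exchanging the colours in an example from [1], is not covered. The constant $\frac13$ enters our argument only through (4).

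## 6 Unopposed Growth: the case $\tau_g<\frac12<\tau_r$

The argument of [1] for this case is already short, and we include it for completeness.

*Proof of Theorem 1.2.* Take $w$ so large that $w+1<\tau_rN$. The initial ring contains a green firewall with probability at least $1-(1-\rho^{w+1})^{\lfloor n/(w+1)\rfloor}$, which tends to $1$ as $n\to\infty$.

Each node of a green firewall sees at least $w+1>\tau_gN$ green nodes, so the firewall is permanent. A red node adjacent to it sees at most $w+1$ red nodes, and would join the firewall on changing colour. Such a node is therefore hopeful until it changes. Under the synchronous dynamic it changes at the next step, and under the other two it changes with probability at least $1/n$ at each step. Almost surely, then, the firewall grows to fill the ring. ∎

## Appendix A: Deferred proof from Section 2

*Proof of Lemma 2.1.* The function $D(\cdot\|p)$ vanishes at $p$, decreases strictly on $[0,p]$ and increases strictly on $[p,1]$. Note also that $(\ln f)'(x)=2\ln\frac{1-x}{1/2-x}>0$, which justifies the monotonicity of $f$ stated in the introduction.

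(1) Put $p:=\rho_c$. Then $s_c-u_c=\Delta(\sigma_c)$, where
$$\Delta(x):=D(\max(2x,p)\|p)-2D(\min(x,p)\|p)\qquad(0<x\le\tfrac12).$$
This function is continuous and strictly increasing. On the interval $J:=[\frac p2,\min(p,\frac12)]$, with $f(\frac12):=2$, expansion gives
$$\Delta(x)=2x\ln2+(1-2x)\ln(1-2x)-2(1-x)\ln(1-x)+\ln(1-p)=\ln\big(2(1-p)f(x)\big).$$
At the left end of $J$, $\Delta$ is negative. At the right end it equals $D(2p\|p)>0$ if $p<\frac12$, and $\ln(4(1-p))$ if $p\ge\frac12$. So for $p<\frac34$ it has a zero inside $J$, which must be $\kappa_c$. For $p\ge\frac34$ it is negative throughout $(0,\frac12)=(0,\kappa_c)$. Both claims follow.

(2) Put $\phi(x):=x\ln x+(1-x)\ln(1-x)$, so that $\phi(x)=\phi(1-x)$ and
$$D(x\|\rho)=\phi(x)-x\ln\frac\rho{1-\rho}-\ln(1-\rho).$$
The logarithm of the ratio of the left side of (1) to its right side is
$$\ln\frac\rho{1-\rho}+\frac{\phi(\tau_g)-\phi(\tau_r)}{1-\tau_g-\tau_r}=\frac{D(\tau_g\|\rho)-D(1-\tau_r\|\rho)}{(1-\tau_r)-\tau_g}.$$
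The last expression is symmetric in the points $\tau_g$ and $1-\tau_r$. In both regimes these points are $\sigma_g$ and $1-\sigma_r$ in some order, and $\sigma_g<1-\sigma_r$. Green domination therefore says that
$$D(\sigma_g\|\rho)>D(1-\sigma_r\|\rho).$$
This forces $\sigma_g<\rho$, since $D(\cdot\|\rho)$ increases on $[\rho,1]$. Consequently
$$u_g=2D(\sigma_g\|\rho)>2D(1-\sigma_r\|\rho)=2D(\sigma_r\|\rho_r)\ge u_r.\qquad∎$$
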